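\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Sha}{Sha}

\title{Computing nilpotent Galois groups of bounded class\\ in quantum polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming the generalized Riemann hypothesis, we give for every fixed $c$ a
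quantum polynomial-time algorithm that decides whether the Galois group of a
rational polynomial is nilpotent of class at most $c$ and, if so, computes it
as a permutation group. No bound is placed on the rank or exponent of the
group, or on the number and degrees of the irreducible factors. The algorithm
is a classical randomized reduction to integer factorization and to the
computation of $S$-units in number fields of polynomial degree.
\end{abstract}

\tableofcontents

\section{Introduction}

Whether the Galois group $G$ of a polynomial $f\in\Q[x]$ can be computed in
polynomial time is an old question; see Lenstra's survey \cite[\S3]{Len92}.
Here we answer its quantum version, under the generalized Riemann hypothesis
(GRH), for nilpotent groups of any fixed class $c$. Our algorithm returns
generators of $G$ as a permutation group in time polynomial in the size of $f$
(Theorem~\ref{Thm:Main}). For such polynomials one can therefore also find the
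degree of the splitting field and decide whether one splitting field contains
another.

Constructing the splitting field takes time polynomial in $|G|$ and the size of
$f$ \cite{Lan85}, which is too slow for these groups. A product of dihedral
quartics has a group of class $2$, and its order may be exponential in the
degree. From class $3$ on, even a transitive group may have order
superpolynomial in its degree. Landau and Miller \cite{LM85} test solvability
of $G$ in polynomial time, and Arvind and Kurur \cite{AK06} test nilpotence,
but neither test finds the group or its order. The closest earlier work is
\cite{AK03}. Under GRH it computes abelian Galois groups (the case $c=1$) in
randomized polynomial time, and the order of a solvable Galois group with the
help of an NP oracle. We know of no published polynomial-time algorithm,
classical or quantum, for any $c\geq 2$, even under GRH.

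Like the practical methods of Stauduhar \cite{Sta73} and of Fieker and
Kl\"uners \cite{FK14}, we start from a group $H$ containing $G$ and descend to
smaller groups. Factoring $f$ modulo random primes reveals which characters of
$H$ vanish on $G$. The difficulty is to continue: for that, the roots modulo
different primes must be labelled compatibly with the smaller group. The usual
tool is a polynomial invariant of the smaller group, evaluated at the roots,
and we know no way to evaluate one in polynomial time.

We replace it by two results. The first says that every character of a
permutation group of class $c$ is a sum of functions, each depending on the
images of a bounded number of points (\S\ref{Sec:Characters}). The second
computes all Galois-invariant functions of this kind simultaneously modulo many
primes (\S\ref{Sec:Invariants}). It uses $S$-units over an auxiliary field with
symmetric Galois group in which these primes are inert. Two devices in it have
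counterparts in the number field sieve: Adleman's detection of powers by
residue characters \cite{Adl91}, and Couveignes's use of norms to choose roots
consistently modulo inert primes \cite{Cou93}. The role of the symmetric group
is analogous to its role in the Hasse norm principle of Voskresenski\u{\i} and
Kunyavski\u{\i} (see \cite{Vos98}).

We do not settle the general question. Our algorithm uses both GRH and quantum
subroutines, and the degree of its running time grows with $c$. The computation
of invariants, however, does not use the bound on the class.

\begin{problem}
Can nilpotent Galois groups of unbounded class be computed in quantum
polynomial time?
\end{problem}

\section{Background}

We fix our description of partial information about a Galois group
(\S\ref{Sec:Structures}), state the theorems that we quote
(\S\ref{Sec:Cohomology}), and list our subroutines (\S\ref{Sec:Subroutines}).

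\subsection{Labellings and structures}\label{Sec:Structures}

After removing repeated factors and rescaling, we may assume that $f\in\Z[x]$
is monic and separable, of degree $n\geq2$. Let $\Omega\subset\Qbar$ be its set
of roots, let $\Gamma=\Gal(\Qbar/\Q)$, and let $G$ be the image of $\Gamma$ in
$\Sym(\Omega)$. Write $[n]=\{1,\ldots,n\}$.

A \emph{labelling} is a bijection $\varphi:[n]\to\Omega$. It determines the
copy $G_\varphi=\varphi^{-1}G\varphi$ of $G$ in $\Sym(n)$. For $H\leq\Sym(n)$,
an \emph{$H$-structure} is a set of labellings $\cS=\varphi H$ that is stable
under $\Gamma$. Stability is equivalent to $G_\varphi\leq H$. Every subgroup of
$\Sym(n)$ has a generating set of size at most $\log_2 n!$, so the total number
of structures is $2^{O(n^2\log^2 n)}$.

Let $\ell\nmid\disc f$ be prime. A \emph{reduction map} at $\ell$ is a ring
homomorphism to $\overline{\F}_\ell$ from the integral closure of $\Z_{(\ell)}$
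in $\Qbar$. It identifies $\Omega$ with the set $\Omega_\ell$ of roots of $f$
in $\overline{\F}_\ell$, and the action of a Frobenius element of $\Gamma$ with
the $\ell$-th power map. Any two reduction maps at $\ell$ differ by an element
of $\Gamma$. Hence a structure $\cS$ determines a coset $\cS_\ell$ of
labellings of $\Omega_\ell$, independently of the reduction map. In the same
way, a $\Gamma$-invariant function $t$ on $\cS$ determines a function $t_\ell$
on $\cS_\ell$.

We say that an $H$-structure is \emph{given at} a set $\cP$ of primes if we
have generators of $H$ and one labelling $\varphi_\ell\in\cS_\ell$ for each
$\ell\in\cP$.

\subsection{Galois cohomology}\label{Sec:Cohomology}

For a finite $\Gamma$-set $Z$ and a $\Gamma$-module $M$, let $M^Z$ be the
module of maps $Z\to M$, with $(\gamma w)(z)=\gamma\,w(\gamma^{-1}z)$. Let
$A_Z=(\Qbar^{Z})^\Gamma$. This is a product of number fields, one for each
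orbit in $Z$.

Let $\Sigma$ be a finite set of places of $\Q$ containing $\infty$, and let
$\Gamma_\Sigma$ be the Galois group of the maximal extension of $\Q$ unramified
outside $\Sigma$. We regard $H^1(\Gamma_\Sigma,M)$ as a subgroup of
$H^1(\Gamma,M)$, and use the same letter for a class and for a cocycle
representing it. We say that $\gamma\in\Gamma$ \emph{detects} a class $\eta$ if
$\eta(\gamma)\notin(\gamma-1)M$. For $\ell\notin\Sigma$, a class in
$H^1(\Gamma_\Sigma,M)$ is non-trivial over $\Q_\ell$ exactly when a Frobenius
element at $\ell$ detects it. We quote four results.

\paragraph{Kummer theory \cite[Ch.~VIII]{NSW08}.}
Suppose that $\Sigma$ contains the primes dividing $m$ and that $\Gamma$ acts
on $Z$ through $\Gamma_\Sigma$. Let $U$ and $\mathrm{Cl}$ be the $\Sigma$-unit
group and the $\Sigma$-class group of $A_Z$. There is an exact sequence
\begin{equation}\label{Eq:Kummer}
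1\to U/U^m\to H^1(\Gamma_\Sigma,\mu_m^Z)\to \mathrm{Cl}[m]\to 1,
\end{equation}
in which $a\in U$ maps to $\gamma\mapsto\gamma\alpha/\alpha$, where
$\alpha\in\Qbar^Z$ satisfies $\alpha^m=a$.

\paragraph{Poitou--Tate duality \cite[(8.6.7)]{NSW08}.}
Let $M$ be a finite $\Gamma_\Sigma$-module killed by $m$, where $\Sigma$
contains the primes dividing $m$. Let $\Sha^i_\Sigma(M)$ be the group of
classes in $H^i(\Gamma_\Sigma,M)$ that vanish over $\Q_v$ for all $v\in\Sigma$.
Then $\Sha^2_\Sigma(M)$ is dual to $\Sha^1_\Sigma(\Hom(M,\mu_m))$.

\paragraph{Chebotarev's theorem \cite{LO77}, \cite[\S2]{Ser81}.}
Assume GRH. Let $E/\Q$ be Galois of degree $D$ and unramified outside $\Sigma$,
and let $C\subseteq\Gal(E/\Q)$ be closed under conjugation. The number of
primes up to $x$ with Frobenius in $C$ is
\begin{equation}\label{Eq:Cheb}
\frac{|C|}{D}\,\mathrm{Li}(x)+
O\Big(|C|\sqrt{x}\,\Big(\log x+\log D+\sum_{v\in\Sigma,\ v\neq\infty}\log v\Big)\Big).
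\end{equation}

\paragraph{Homological stability \cite{Nak60}.}
For a trivial module $M$, $i\leq2$ and $e\geq8$, restriction
$H^i(\Sym(e),M)\to H^i(\Sym(e-1),M)$ is an isomorphism.

\subsection{Fundamental algorithms}\label{Sec:Subroutines}

The following run in polynomial time, and we call them by their
\textbf{bold} names.

\begin{itemize}
\item \textbf{Decomposition}: write a finite-dimensional reduced commutative
$\Q$-algebra as a product of fields (see \cite{Lan85,Len92}).
\item \textbf{Colour Isomorphism}: given two colourings of a finite set and a
coset of a $p$-group of permutations of that set, find the subcoset carrying
one colouring to the other \cite{Luk82}.
\item \textbf{Relations}: given non-zero elements of a number field, find a
basis for the lattice of their multiplicative relations \cite{Ge93}.
\item \textbf{Factoring} (quantum): factor an integer \cite{Sho97}. This also
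gives the ring of integers of a number field (see \cite[\S4]{Len92}).
\item \textbf{Units} (quantum): given a number field of arbitrary degree, its
ring of integers, and a finite set $S$ of prime ideals, find generators of the
group of $S$-units \cite{BS16}, which builds on \cite{EHKS14}.
\end{itemize}

\emph{Representation of units.}
\textbf{Units} returns each generator as a product of explicit field elements
raised to binary exponents. We never expand such products. Norms are computed
factor by factor, and \textbf{Relations} applied to the factors gives all
relations among the products. To reduce a product at an unramified prime $\ell$
at which it is a unit, we write each factor $\ell$-adically as a power of
$\ell$ times a unit, and reduce the unit parts.

\emph{Class groups.}
Under GRH, the class group of a number field $K$ is generated by the prime
ideals coprime to a given positive integer $N$ and of norm
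$O(\log^2(|\disc K|\,N^{[K:\Q]}))$ \cite[Thm.~4]{Bac90}.

\emph{Routine operations.}
We use without comment linear algebra over $\Z$ and $\Z/m$, the standard
polynomial-time algorithms for permutation groups, and randomized algorithms
for constructing finite fields and factoring polynomials over them.

\section{Algorithmic problems}

The class bound $c$ is a constant throughout, and the degrees of our polynomial
bounds depend on it. The size of a set of primes is its total binary length.
Each algorithm makes polynomially many calls to randomized or quantum
subroutines, which we run with exponentially small error probability. GRH is
assumed from Lemma~\ref{Lem:Sample} on.

\subsection{Characters of nilpotent permutation groups}\label{Sec:Characters}

A permutation in a group $H$ is recovered from the images of the points by
intersecting cosets of point stabilizers. In a nilpotent group, cosets can be
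intersected by linear algebra along the lower central series, as in the
algorithm of Macdonald, Miasnikov and Ovchinnikov \cite{MMO17}. We run such an
induction symbolically, and obtain a polynomial formula of bounded degree.

\begin{lemma}\label{Lem:Characters}
For each $c$ there is an integer $k$ with the following property. Let
$H\leq\Sym(n)$ be nilpotent of class at most $c$ and exponent dividing $q$, and
let $\chi:H\to\Q/\Z$ be a homomorphism. Then there are functions
$w_{\mathbf i}:[n]^k\to\Q/\Z$, all killed by $k!\,q^k$, such that
\[
\chi(\pi)=\sum_{\mathbf i\in[n]^k}w_{\mathbf i}\big(\pi(i_1),\ldots,\pi(i_k)\big)
\qquad\text{for all }\pi\in H.
\]
\end{lemma}

\begin{proof}
Let $F$ be a finitely generated free nilpotent group of class $c$ mapping onto
$H$, with lower central series $F=F_1\geq\cdots\geq F_{c+1}=1$ and Mal'cev
basis $a_1,\ldots,a_N$. Let $E_i\leq F$ be the stabilizer of $i\in[n]$. For an
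integer matrix $x\in\Z^{n\times N}$ put
\[
r_i(x)=a_1^{x_{i1}}\cdots a_N^{x_{iN}},\qquad\text{and let}\qquad
O=\Big\{x \;\Big|\; \bigcap_{i} r_i(x)E_i\neq\emptyset\Big\}.
\]

Embed $F$ by the logarithm in the Lie algebra of its rational Mal'cev
completion. Call a map from $O$ to $F$, or to a rational vector space,
\emph{bounded} if it is given by rational polynomials in $x$ whose degree is
bounded in terms of $c$ alone. By the Campbell--Hausdorff formula, a product of
arbitrarily many $F$-valued maps of degree at most $d$ has degree at most $cd$.
In particular each $r_i$ is bounded.

Suppose that a bounded map $u$ takes values in a subgroup $E$ of finite index.
Then its coordinates in a Mal'cev basis of $E$ adapted to the series
$E\cap F_j$ are bounded. Indeed, let $u'$ be the part of the normal form of $u$
that precedes layer $j$. The coordinates in layer $j$ are linear functions of
$\log(u'^{-1}u)$, and there are only $c$ layers.

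\emph{Solving for an element of the intersection.}
We construct bounded maps $u_1,\ldots,u_{c+1}:O\to F$ such that
\begin{equation}\label{Eq:Layer}
u_j(x)^{-1}r_i(x)\in E_iF_j\qquad\text{for all $i\in[n]$ and $x\in O$}.
\end{equation}
Take $u_1=1$, and suppose that $u_j$ has been found. Since
$[E_i,F_j]\leq F_{j+1}$, the subgroup $E_iF_{j+1}$ is normal in $E_iF_j$, with
finite abelian quotient $C_i$. Let $\psi_i:E_iF_j\to C_i$ be the quotient map.
Put $S=\bigcap_iE_iF_j$ and $\psi=(\psi_i)_i:S\to\prod_iC_i$.

Let $y(x)\in\Z^{nN}$ list, for all $i$, the coordinates of
$u_j(x)^{-1}r_i(x)$ in a Mal'cev basis of $E_iF_j$ as above. Then $y$ is
bounded, and there is a homomorphism $\beta:\Z^{nN}\to\prod_iC_i$ with
\[
\beta(y(x))=\big(\psi_i(u_j(x)^{-1}r_i(x))\big)_i .
\]
If $g\in\bigcap_i r_i(x)E_i$, then $u_j(x)^{-1}g$ lies in $S$ and $\psi$ maps
it to $\beta(y(x))$. So $y$ maps $O$ into the lattice
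$\Lambda=\beta^{-1}(\psi(S))$. Choose a basis $(\lambda_l)$ of $\Lambda$ and
elements $s_l\in S$ with $\psi(s_l)=\beta(\lambda_l)$. Write
$y(x)=\sum_l y_l(x)\lambda_l$. Each $y_l$ is bounded and integer-valued on $O$,
so
\[
u_{j+1}(x)=u_j(x)\prod_l s_l^{\,y_l(x)}
\]
is bounded. By construction $u_{j+1}(x)^{-1}r_i(x)\in\ker\psi_i$, which is
(\ref{Eq:Layer}) for $j+1$.

\emph{Evaluating the character.}
The image of $u_{c+1}(x)$ in $H$ is the permutation $\pi_x$ that sends each $i$
to $r_i(x)(i)$. As $F/F_2$ is free abelian, $\chi$ lifts to a homomorphism
$F\to\Q$, which is linear in the logarithm. Composing it with $u_{c+1}$ gives a
rational polynomial $\Theta$, of degree at most some $k=k(c)$, with
\[
\Theta(x)\equiv\chi(\pi_x)\pmod{\Z}\qquad\text{for }x\in O.
\]
Every $x\in q\Z^{n\times N}$ lies in $O$ and has $\pi_x=1$. Hence $\Theta(qx)$
is integer-valued on $\Z^{n\times N}$, so it is an integer combination of
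products of binomial coefficients of total degree at most $k$. It follows that
$k!\,q^k\,\Theta$ has integer coefficients.

For each $i$, and each $i'$ in its orbit, fix the coordinate vector of an
element of $F$ taking $i$ to $i'$. Given $\pi\in H$, let row $i$ of $x$ be the
vector fixed for $(i,\pi(i))$. Then $x\in O$ and $\pi_x=\pi$. Each monomial of
$\Theta(x)$ involves at most $k$ rows, and so depends on at most $k$ of the
values $\pi(i)$.
\end{proof}

\subsection{The auxiliary polynomial}\label{Sec:Auxiliary}

Until Theorem~\ref{Thm:Main} we assume that $G$ is a $p$-group for a prime
$p\leq n$. Fix $k\geq3\cdot2^c$ as in Lemma~\ref{Lem:Characters}. Let $q$ be
the largest power of $p$ not exceeding $n$, so that every $p$-subgroup of
$\Sym(n)$ has exponent dividing $q$. Put
\[
m=\text{the $p$-part of }k!\,q^k,\qquad s=(p-1)m,\qquad e=2sm,\qquad
L=\Q(\Omega,\mu_m).
\]
These integers are polynomially bounded in $n$, and $e\geq8$. The exponent of
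$\Gal(L/\Q)$ divides $s$. A prime $\ell$ is \emph{good} if $\ell>e$ and
$\ell\nmid\disc f$.

\begin{lemma}\label{Lem:Auxiliary}
There is a randomized polynomial-time algorithm that, given $f$ and a non-empty
set $\cP$ of good primes, produces $h\in\Z[x]$ of degree $e$, with set of roots
$Y\subset\Qbar$, such that
\begin{enumerate}
\item[(i)] $h$ is irreducible of degree $e$ modulo every $\ell\in\cP$;
\item[(ii)] $\Gal(L(Y)/\Q)=\Gal(L/\Q)\times\Sym(Y)$;
\item[(iii)] $h$ has a root in $\Q_v$ for $v=\infty$ and for every prime
$v\mid m\disc f$;
\item[(iv)] $h$ has a root in an unramified extension of $\Q_v$ for every prime
$v$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Algorithm.}
Let $v_1,v_2,v_3$ be the three smallest good primes outside $\cP$. Prescribe
$h$ to be
\begin{itemize}
\item modulo each $\ell\in\cP$, irreducible of degree $e$;
\item modulo $v_1$, the product of $x$ and an irreducible polynomial of degree
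$e-1$;
\item modulo $v_2^2$, the product of $x\,((x-1)^2-v_2)$ and a polynomial that
is irreducible of degree $e-3$ modulo $v_2$;
\item modulo $v_3\,m\disc f$, equal to $x^e+x$.
\end{itemize}
Scaling by units, we arrange that the coefficient of $x$ is $1$ in every case.
In the first case we begin by translating $x$ to make that coefficient
non-zero, which is possible since $\ell>e$. Let $Q$ be the product of the
moduli. Choose $h_0=b_ex^e+\cdots+b_2x^2+x$, with $b_e>0$, agreeing with the
prescriptions in all but the constant term.

Let $R(T)=\mathrm{Res}_x(h_0+T,h_0')$. Over a field in which $eb_e\neq0$, the
roots of $R$ are the negatives of the values of $h_0$ at the $e-1$ roots of
$h_0'$. Modulo $v_3$ these values are $(1-1/e)\beta$ with $\beta^{e-1}=-1/e$,
and they are distinct. Hence $\Delta=eb_e\disc R$ is non-zero. Let $\Delta'$ be
its largest divisor coprime to $Q$. Choose a negative multiple $b_0$ of
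$\Delta'$ with the prescribed residue modulo $Q$, and return $h=h_0+b_0$.

\emph{Correctness.}
Property (i) holds by construction. The Galois group of $h$ contains an
$e$-cycle and, by the condition at $v_1$, an $(e-1)$-cycle, so it is
$2$-transitive. By Hensel's lemma, $h$ factors over $\Q_{v_2}$ as an Eisenstein
quadratic in $x-1$ times a polynomial with unramified splitting field. So the
inertia group at $v_2$ contains an element that is a transposition on $Y$ and
is trivial on $L$. Its conjugates give all transpositions, which proves (ii).

There is a real root because $b_0<0<b_e$. Modulo a prime dividing
$m\disc f$, $v_1v_2v_3$ or $\Delta'$, zero is a simple root of $h$. Modulo a
prime of $\cP$, all roots are simple. Modulo any other prime $R$ is separable
of degree $e-1$, so $h$ has at most one double root and its other roots are
simple. Hensel's lemma now gives (iii) and (iv).

\emph{Complexity.}
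We may take $0<b_i\leq Q$ for $i\geq2$ and $|b_0|\leq Q\Delta'$, so all the
integers involved have polynomial length.
\end{proof}

Fix such an $h$. Call a finite $\Gamma$-module $M$ \emph{admissible} if it is
killed by $m$ and $\Gamma$ acts on it through $\Gal(L/\Q)$. For such $M$ define
\[
\sigma:M^Y\to M,\quad \sigma(w)=\sum_{y\in Y}w(y),\qquad
M^Y_0=\ker\sigma,\qquad \overline M=M^Y/\{\text{constants}\}.
\]
Since $m\mid e$, the map $\sigma$ is also defined on $\overline M$. The
functors $M\mapsto M^Y_0$ and $M\mapsto\overline M$ are exact, and
\begin{equation}\label{Eq:Dual}
\Hom(M^Y_0,\mu_m)=\overline{\Hom(M,\mu_m)}.
\end{equation}

The next lemma is the reason for making the primes of $\cP$ inert.

\begin{lemma}\label{Lem:Inert}
Let $M$ be admissible, and let $\gamma\in\Gamma$ act on $Y$ as an $e$-cycle.
Then $\sigma$ vanishes on the elements of $\overline M$ fixed by $\gamma$.
\end{lemma}

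\begin{proof}
Suppose that $w\in M^Y$ and that $\gamma w-w$ is the constant $v$. Fix $y\in Y$
and put $w_i=w(\gamma^iy)$. Then $w_i=\gamma w_{i-1}-v$. As $\gamma^s$ acts
trivially on $M$, we get $w_{i+s}=w_i-v'$, where
$v'=(1+\gamma+\cdots+\gamma^{s-1})v$. Therefore
\[
\sigma(w)=\sum_{i=0}^{s-1}\sum_{j=0}^{2m-1}(w_i-jv')
=2m\sum_{i=0}^{s-1}w_i-sm(2m-1)v'=0.\qedhere
\]
\end{proof}

The classes of an arbitrary module need not be detected by a noticeable
proportion of $\Gamma$. For the modules $\overline M$ they always are, however
large $L$ may be.

\begin{lemma}\label{Lem:Detect}
Let $M$ be admissible and let $\eta\in H^1(\Gamma,\overline M)$ be non-zero.
The elements of $\Gamma$ that have cycle type $(e/2,e/2)$ on $Y$ and detect
$\eta$ form a set of Haar measure at least $1/e^2$.
\end{lemma}

\begin{proof}
Let $N=\Gal(\Qbar/L(Y))$. By Lemma~\ref{Lem:Auxiliary}(ii), $\Sym(Y)$ is a
normal subgroup of $\Gamma/N$ that acts trivially on $M$. Shapiro's lemma
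identifies the map $H^i(\Sym(Y),M)\to H^i(\Sym(Y),M^Y)$ with restriction to a
point stabilizer, and by homological stability this is an isomorphism for
$i\leq2$. So $H^0(\Sym(Y),\overline M)=H^1(\Sym(Y),\overline M)=0$, and
inflation--restriction gives $H^1(\Gamma/N,\overline M)=0$. Consequently $\eta$
restricts to a non-zero homomorphism on $N$. Its image $\eta(N)$ is a non-zero
$\Gamma$-submodule of $\overline M$.

Let $\gamma$ have cycle type $(e/2,e/2)$. Choose $y_0,y_1\in Y$ in different
cycles, and define
\[
\lambda:M^Y\to M,\qquad
\lambda(w)=\sum_{i=0}^{sm-1}\gamma^{-i}\,w(\gamma^iy_0).
\]
Since $\gamma^s$ is trivial on $M$ and $\gamma^{sm}$ is trivial on $Y$, the map
$\lambda$ kills the constants and satisfies $\lambda(\gamma w)=\lambda(w)$. It
therefore factors through $\overline M/(\gamma-1)\overline M$.

The module $\eta(N)$ is stable under $\Sym(Y)$, so it contains the class of
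some $w$ with $w(y_0)\neq w(y_1)$. Subtract from $w$ its image under the
transposition $(y_0\,y_1)$. The result is supported on $\{y_0,y_1\}$, and
$\lambda$ maps it to $w(y_0)-w(y_1)$. Thus $\lambda(\eta(N))\neq0$. For
$\nu\in N$, the element $\nu\gamma$ acts on $\overline M$ as $\gamma$ does, and
$\eta(\nu\gamma)=\eta(\nu)+\eta(\gamma)$. So
$\lambda(\eta(\nu\gamma))\neq0$ on at least half of the coset $N\gamma$, and
those elements detect $\eta$. Finally, the proportion of $\Sym(Y)$ with this
cycle type is $2/e^2$.
\end{proof}

A \emph{test prime} is a good prime modulo which $h$ is a product of two
coprime irreducible polynomials of degree $e/2$. No test prime lies in $\cP$.
In the next lemma, $\Sigma$ is a finite set of places containing $\infty$, $p$,
and the primes ramified in $L(Y)$.

\begin{lemma}\label{Lem:Sample}
\begin{enumerate}
\item[(i)] For admissible $M$, the number $\log|H^1(\Gamma_\Sigma,\overline M)|$
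is bounded by a polynomial in $\log|M|$ and the sizes of $f$, $h$ and $\Sigma$.
\item[(ii)] There is a randomized algorithm that, given $f,h,\Sigma$ and an
integer $R$ in unary, produces in polynomial time a set of test primes outside
$\Sigma$ with the following property. Fix any collection of at most $2^R$
non-zero classes, each in $H^1(\Gamma_\Sigma,\overline M)$ for some admissible
$M$ of order at most $2^R$. With probability at least $1-2^{-R}$, every class
in the collection is non-trivial at one of the primes produced.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The normal $p$-subgroup $\Gal(L/\Q(\mu_p))$ acts trivially on each
composition factor $M'$ of $M$. So $M'$ is one-dimensional over $\F_p$ and
embeds in $\mu_p^{T_1}$, where $T_1$ is the set of primitive $p$-th roots of
unity. Taking differences of values embeds $\overline{M'}$ in $\mu_p^Z$, with
$Z=Y\times Y\times T_1$. Hence
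\[
|H^1(\Gamma_\Sigma,\overline{M'})|\leq p^{|Z|}\,|H^1(\Gamma_\Sigma,\mu_p^Z)|.
\]
The fields in $A_Z$ have polynomial degree and discriminants of polynomial
length, so their $\Sigma$-unit ranks and the logarithms of their class numbers
are polynomially bounded. Now apply (\ref{Eq:Kummer}), and multiply over the
composition factors.

(ii) A cocycle $\eta$ defines an affine action $w\mapsto\gamma w+\eta(\gamma)$
on $\overline M$, and $\gamma$ detects $\eta$ exactly when it has no fixed
point in this action. So the set in Lemma~\ref{Lem:Detect} is a union of
conjugacy classes in a Galois group over $\Q$ of order at most
$n!\,m\,e!\,2^{Re}$, unramified outside $\Sigma$. By (\ref{Eq:Cheb}) there is a
bound $x$ of polynomial length, independent of $\eta$, such that a random prime
up to $x$ is, with probability at least $1/(2e^2)$, a test prime outside
$\Sigma$ at which $\eta$ is non-trivial. Draw $4e^2R$ random primes up to $x$,
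and keep the test primes outside $\Sigma$. Each class is missed with
probability less than $2^{-2R}$.
\end{proof}

\subsection{Invariant functions}\label{Sec:Invariants}

For a structure $\cS$, let $V(\cS)$ be the $\Gamma$-module of functions
$\cS\to\Z/m$ of the form
\[
\varphi\mapsto\sum_{\mathbf i\in[n]^k}w_{\mathbf i}(\varphi(\mathbf i)),
\qquad w_{\mathbf i}:\Omega^k\to\Z/m,
\]
where $\varphi(\mathbf i)=(\varphi(i_1),\ldots,\varphi(i_k))$. We present it as
a quotient of a module to which Kummer theory applies. Let $T$ be the set of
primitive $m$-th roots of unity, let $\Gamma$ act trivially on $[n]$, and put
\[
X=[n]^k\times\Omega^k\times T,\qquad P=\mu_m^X.
\]
Sending $w\in P$ to the function
\[
\varphi\mapsto\sum_{\mathbf i\in[n]^k}\ \sum_{\zeta\in T}
\log_\zeta w(\mathbf i,\varphi(\mathbf i),\zeta)
\]
is $\Gamma$-equivariant, and gives an exact sequence of admissible modules
\[
0\to W(\cS)\to P\to V(\cS)\to0.
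\]

At a good prime $\ell$ we work in $\F_{\ell^{em}}$, and define $X_\ell$,
$P_\ell$, $W_\ell$ and $V_\ell$ in the same way from $\cS_\ell$. Any reduction
map identifies these with $X$, $P$, $W(\cS)$ and $V(\cS)$. If $\cS$ is given at
$\ell$, we can compute $W_\ell$. Namely, start from the matrix of
$\varphi_\ell$ on $k$-tuples and close its $\Z/m$-span under the generators of
$H$. This gives the span of the matrices of all labellings in $\cS_\ell$, and
hence linear equations for $W_\ell$.

\begin{theorem}\label{Thm:Invariants}
There is a quantum polynomial-time algorithm that works in two stages. Given
$f$ and a non-empty set $\cP$ of good primes, the first stage produces a set
$\cP^+\supseteq\cP$ of good primes. Given any structure $\cS$ at $\cP^+$, the
second stage produces, for some generating set $t^1,\ldots,t^r$ of
$V(\cS)^\Gamma$, all of the functions
\[
t^j_\ell\in V_\ell,\qquad 1\leq j\leq r,\quad \ell\in\cP.
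\]
The error probability is exponentially small, even if $\cS$ depends on $\cP^+$.
\end{theorem}

\begin{proof}
\emph{Algorithm, first stage.}
Find $h$ and $Y$ by \textbf{Lemma~\ref{Lem:Auxiliary}}, and apply
\textbf{Decomposition} to $A=A_X$ and $B=A_{X\times Y}=A\otimes\Q[x]/(h)$.
Using \textbf{Factoring}, form the set $\Sigma_0$ consisting of $\infty$, the
primes dividing $m\,b_e\disc f\disc h$, and all primes outside $\cP$ up to a
polynomial bound large enough that the $\Sigma_0$-class group of $B$ is trivial
(\S\ref{Sec:Subroutines}). Here $b_e$ is the leading coefficient of $h$. Note
that $\Sigma_0\cap\cP=\emptyset$.

By \textbf{Lemma~\ref{Lem:Sample}} and the bound on the number of structures,
we can find a set $\cT_1$ of test primes outside $\Sigma_0$ such that:
\begin{itemize}
\item[(a)] for every structure $\cS$, every non-zero class in
$H^1\big(\Gamma_{\Sigma_0},\overline{\Hom(W(\cS),\mu_m)}\big)$ is non-trivial
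at some prime of $\cT_1$.
\end{itemize}
Put $\Sigma=\Sigma_0\cup\cT_1$. Using \textbf{Units} and \textbf{Relations},
compute generators of
\[
\cZ=\{(a,b)\mid a\in B\text{ and }b\in A\text{ are $\Sigma$-units},\
N_{B/A}(a)=b^m\}.
\]
For $z=(a,b)\in\cZ$, choose $\alpha:X\times Y\to\Qbar^\times$ with
\begin{equation}\label{Eq:Roots}
\alpha^m=a,\qquad \prod_{y\in Y}\alpha(x,y)=b(x)\quad\text{for all }x\in X.
\end{equation}
Then $\xi_z(\gamma)=\gamma\alpha/\alpha$ is a cocycle with values in $P^Y_0$.
Two choices of $\alpha$ differ by an element of $P^Y_0$, so $z\mapsto\xi_z$ is
a homomorphism $\cZ\to H^1(\Gamma_\Sigma,P^Y_0)$. Its image is killed by $m$
and has polynomially many generators. A second call to
\textbf{Lemma~\ref{Lem:Sample}} therefore gives a set $\cT_2$ of test primes
outside $\Sigma$ such that:
\begin{itemize}
\item[(b)] for every structure $\cS$ and every $z\in\cZ$, if the image of
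$\xi_z$ in $H^1(\Gamma_\Sigma,\overline{V(\cS)})$ is non-zero, then it is
non-trivial at some prime of $\cT_2$.
\end{itemize}
Return $\cP^+=\cP\cup\cT_2$. From now on we assume (a) and (b).

\emph{Algorithm, second stage.}
Write $V=V(\cS)$ and $W=W(\cS)$, and let $\overline\xi_z$ be the image of
$\xi_z$ with values in $\overline V$. Let $\ell\in\cP^+$, and let $\gamma_\ell$
be a Frobenius element. The roots of $f$, of $h$ and of $x^m-1$ modulo $\ell$
lie in $\F_{\ell^e}$, and $a,b$ are units at $\ell$. So we can solve
(\ref{Eq:Roots}) in $\F_{\ell^{em}}$. Each solution is the reduction of a
solution over $\Qbar$. Hence, through any reduction map, we obtain
$\overline\xi_z(\gamma_\ell)$ for some choice of $\alpha$, which may depend on
$\ell$.

By linear algebra, compute generators of
\[
\cZ_0=\{z\in\cZ\mid
\overline\xi_z(\gamma_\ell)\in(\gamma_\ell-1)\overline V
\text{ for all }\ell\in\cT_2\}.
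\]
For each generator $z$ of $\cZ_0$ and each $\ell\in\cP$, solve
\begin{equation}\label{Eq:Local}
(\gamma_\ell-1)u_\ell=\overline\xi_z(\gamma_\ell)
\end{equation}
for $u_\ell\in\overline{V_\ell}$, and return $\sigma(u_\ell)\in V_\ell$.

\emph{The outputs come from invariant functions.}
Let $z\in\cZ_0$. By (b) there is $u\in\overline V$ with
$\overline\xi_z(\gamma)=(\gamma-1)u$ for all $\gamma\in\Gamma$. Put
$t(z)=\sigma(u)$. The values of $\overline\xi_z$ are killed by $\sigma$, so
$t(z)\in V^\Gamma$. A different choice of $\alpha$ changes $\overline\xi_z$ by
the coboundary of an element killed by $\sigma$. For a given $\alpha$, two
choices of $u$ differ by a $\Gamma$-invariant element, which $\sigma$ kills by
Lemma~\ref{Lem:Inert}. Thus $t:\cZ_0\to V^\Gamma$ is a well-defined
homomorphism.

For $\ell\in\cP$, equation (\ref{Eq:Local}) has the solution $u$, and any other
solution $u_\ell$ differs from it by an element fixed by $\gamma_\ell$. Since
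$\gamma_\ell$ is an $e$-cycle on $Y$, Lemma~\ref{Lem:Inert} gives
$\sigma(u_\ell)=t(z)_\ell$. So the outputs attached to $z$ at the different
primes of $\cP$ all come from the one function $t(z)$.

\emph{Every invariant function is obtained.}
It remains to prove that $t$ is surjective. Let $t_0\in V^\Gamma$, and choose
$u\in V^Y$ with $\sigma(u)=t_0$. The cocycle $\gamma\mapsto(\gamma-1)u$ defines
a class $\delta\in H^1(\Gamma_\Sigma,V^Y_0)$ that is independent of $u$. By the
exact sequence
\[
0\to W^Y_0\to P^Y_0\to V^Y_0\to0,
\]
the obstruction to lifting $\delta$ to $H^1(\Gamma_\Sigma,P^Y_0)$ is a class
$o\in H^2(\Gamma_\Sigma,W^Y_0)$.

We claim that $\delta$ lifts over $\Q_v$ for every $v\in\Sigma$. If $v=\infty$
or $v\mid m\disc f$, the decomposition group fixes some $y\in Y$ by
Lemma~\ref{Lem:Auxiliary}(iii). Taking $u$ supported on $y$ shows that $\delta$
is trivial over $\Q_v$. For any other $v$, the inertia group acts trivially on
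$P$ and on $V$. By Lemma~\ref{Lem:Auxiliary}(iv) it also acts trivially on some
orbit $Y'\subseteq Y$ of the decomposition group. Taking $u$ supported on $Y'$
shows that over $\Q_v$ the class $\delta$ comes from
$H^1(\widehat\Z,V^{Y'}_0)$, where $\widehat\Z$ is the Galois group of the
maximal unramified extension. The map $P^{Y'}_0\to V^{Y'}_0$ is onto, and
$H^1(\widehat\Z,-)$ is right exact on finite modules. This proves the claim, so
$o\in\Sha^2_\Sigma(W^Y_0)$.

By Poitou--Tate duality and (\ref{Eq:Dual}), the group $\Sha^2_\Sigma(W^Y_0)$
is dual to $\Sha^1_\Sigma\big(\overline{\Hom(W,\mu_m)}\big)$. A class in the
latter group is trivial, and in particular unramified, at every prime of
$\cT_1$. It therefore comes from $\Gamma_{\Sigma_0}$, and it is zero by (a).
Hence $o=0$.

Let $\xi$ be a cocycle of $\Gamma_\Sigma$ with values in $P^Y_0$ that lifts
$\delta$. The $\Sigma$-class group of $B$ is trivial, so (\ref{Eq:Kummer})
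gives $\xi(\gamma)=\gamma\alpha/\alpha$ for some $\alpha$ such that
$a=\alpha^m$ is a $\Sigma$-unit of $B$. Since $\xi$ takes values in $P^Y_0$,
the function $b(x)=\prod_y\alpha(x,y)$ is $\Gamma$-invariant. Thus $b\in A$,
and $z=(a,b)$ lies in $\cZ$ with $\xi_z=\xi$. After changing $u$ by an element
of $V^Y_0$ we have $\overline\xi_z(\gamma)=(\gamma-1)u$ for all $\gamma$. So
$z\in\cZ_0$ and $t(z)=t_0$.

\emph{Complexity.}
Since $k$ is constant, $|X|$, $|Y|$ and $m$ are polynomial in $n$. The algebra
$B$ is a product of $n^k$ copies of
$(\Q[x]/(f))^{\otimes k}\otimes\Q(\mu_m)\otimes\Q[x]/(h)$, so it has a
description of polynomial size. The sets $\Sigma$ and $\cT_2$ have polynomial
size, and all the linear algebra is of polynomial dimension. The field $L$, the
modules over $\Qbar$ and the reduction maps occur only in the analysis.
\end{proof}

\subsection{Galois groups}\label{Sec:Galois}

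The descent starts from the $k$-closure of $G$ in the sense of Wielandt
\cite{Wie69}, that is, the largest group with the same orbits as $G$ on
$k$-tuples.

\begin{lemma}\label{Lem:Start}
There is a randomized polynomial-time algorithm that, given $f$ and a non-empty
set $\cP$ of good primes, produces an $H$-structure at $\cP$ with $H$ a
$p$-group. The group $H$ has class at most $c$ if and only if $G$ does.
\end{lemma}

\begin{proof}
\emph{Algorithm.}
Apply \textbf{Decomposition} to $(\Q[x]/(f))^{\otimes k}$. Its primitive
idempotents correspond to the orbits of $G$ on $\Omega^k$, which we regard as
colours. The idempotents are integral at good primes, so they also colour
$\Omega_\ell^k$, compatibly with every reduction map. Choose any labelling of
the roots modulo one prime of $\cP$, and use it to transfer the colouring to
$[n]^k$. Let $H$ be the automorphism group of this colouring, and let $\cS$ be
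the set of colour-preserving labellings of $\Omega$. Then $\cS$ is an
$H$-structure. We must compute $H$ and an element of each $\cS_\ell$.

The colouring determines the orbits of $G$ on pairs. On each orbit of $G$ in
$\Omega$, build a maximal chain of invariant equivalence relations, starting
from equality. At each step, take a minimal relation among those generated by
the current relation and one further orbit of pairs. The stabilizer of a block
acts primitively on its sub-blocks, hence as a cyclic group of order $p$. So an
orbit of pairs joining two of these sub-blocks defines a directed $p$-cycle on
the sub-blocks of each block at that level.

We obtain a forest with leaf set $\Omega$, one tree for each orbit, in which
the children of every inner vertex are cyclically ordered. It is described in
terms of colours, so we can construct it on $[n]$ and then, by the same
description, on each $\Omega_\ell$. The isomorphisms between two of these
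forests that match corresponding trees and respect the cyclic orders form an
explicit coset of a $p$-group, namely a product of iterated wreath products of
$\Z/p$. This coset contains every colour-preserving bijection.
\textbf{Colour Isomorphism}, applied on $k$-tuples, now gives $H$ and
$\cS_\ell$. In particular $H$ is a $p$-group.

\emph{Class.}
Suppose that $G$ has class at most $c$. Let $\pi_1,\ldots,\pi_{c+1}\in H$,
$i\in[n]$ and $\varphi\in\cS$. The commutator word $[\pi_1,\ldots,\pi_{c+1}]$
has length less than $3\cdot2^c\leq k$. Evaluating it at $i$ therefore uses the
values of each $\pi_j$ on at most $k$ points, and on those points $\pi_j$
agrees with an element of $G_\varphi$. So the commutator fixes $i$, and $H$ has
class at most $c$. The converse holds because $G_\varphi\leq H$.

\emph{Complexity.}
The algebra and the coloured sets have size $n^k$, and $k$ is constant.
\end{proof}

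\begin{lemma}\label{Lem:Refine}
In the setting of Theorem~\ref{Thm:Invariants}, let $\cS$ be an $H$-structure
given at $\cP^+$, with $H$ a $p$-group of class at most $c$. In polynomial time
one can find at $\cP$ an $H'$-structure $\cS'\subseteq\cS$, where
$H'=G_\varphi[H,H]$ for any $\varphi\in\cS$.
\end{lemma}

\begin{proof}
The subgroup $G_\varphi[H,H]$ is normal in $H$, so it does not depend on
$\varphi\in\cS$. Call $t:\cS\to\Z/m$ \emph{affine} if, for some
$\chi\in\Hom(H,\Z/m)$,
\[
t(\varphi\pi)=t(\varphi)+\chi(\pi)\qquad\text{for all $\varphi\in\cS$ and $\pi\in H$}.
\]
Every $\chi$ arises in this way. Every affine function lies in $V(\cS)$: apply
Lemma~\ref{Lem:Characters} and project its functions $w_{\mathbf i}$ to the
$p$-primary part of $\Q/\Z$. Moreover, an affine function is $\Gamma$-invariant
exactly when its character vanishes on $G_\varphi$.

\emph{Algorithm.}
Run the second stage of \textbf{Theorem~\ref{Thm:Invariants}}, and fix
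$\ell_0\in\cP$. A function $t$ is affine if and only if
$t(\varphi\pi)-t(\varphi)$ is constant in $\varphi$ for each generator $\pi$ of
$H$. This is a linear condition, and it can be tested in $V_{\ell_0}$. We thus
find combinations $\tau^1,\ldots,\tau^d$ of the $t^j$ that generate the group
of invariant affine functions, together with their characters
$\chi_1,\ldots,\chi_d$. The same combinations give $\tau^j_\ell$ for every
$\ell\in\cP$. For each $\ell\in\cP$ find, by linear algebra, $\pi_\ell\in H$
with
\[
\chi_j(\pi_\ell)=\tau^j_{\ell_0}(\varphi_{\ell_0})-\tau^j_\ell(\varphi_\ell)
\qquad\text{for }1\leq j\leq d.
\]
Return generators of $\bigcap_j\ker\chi_j$ and the labellings
$\varphi_\ell\pi_\ell$.

\emph{Correctness.}
The exponent of $H$ divides $m$, so $\bigcap_j\ker\chi_j=H'$. Let $\cS'$ be the
set of $\varphi\in\cS$ with
$\tau^j(\varphi)=\tau^j_{\ell_0}(\varphi_{\ell_0})$ for all $j$. It contains
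any lift of $\varphi_{\ell_0}$ through a reduction map, so it is a coset of
$H'$. It is $\Gamma$-stable because the $\tau^j$ are invariant. The displayed
equations say precisely that $\varphi_\ell\pi_\ell\in\cS'_\ell$, and in
particular they are solvable.

\emph{Complexity.}
Apart from linear algebra, we compute the kernel of a homomorphism from $H$ to
$(\Z/m)^d$, which is a permutation group of polynomial degree $md$.
\end{proof}

We now drop the assumption that $G$ is a $p$-group.

\begin{theorem}\label{Thm:Main}
Assume GRH, and fix an integer $c$. There is a bounded-error quantum algorithm
that, given $f\in\Q[x]$, decides whether the Galois group $G$ of $f$ is
nilpotent of class at most $c$ and, if so, produces generators of a subgroup of
$\Sym(n)$ that is permutation isomorphic to $G$ acting on the $n$ distinct
roots of $f$. It runs in time polynomial in the size of $f$. Its only quantum
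steps are calls to \textbf{Factoring} and \textbf{Units}.
\end{theorem}

\begin{proof}
\emph{Reduction to $p$-groups.}
Test whether $G$ is nilpotent by \cite{AK06}, and suppose that it is. Then
$G=\prod_pG_p$ is the product of its Sylow subgroups. Each orbit $\Omega_i$ is
accordingly a product $\prod_p\Omega_{i,p}$, where $G_p$ acts transitively on
$\Omega_{i,p}$ and trivially on the other factors.

Two points of $\Omega_i$ have the same image in $\Omega_{i,p}$ exactly when the
smallest block containing both has size prime to $p$. We can tell which orbits
of pairs have this property from the colouring of pairs modulo a prime not
dividing $\disc f$. The finite field needed has degree at most $|\Omega_i|$,
since the exponent of a transitive nilpotent group divides its degree. With
$K=A_{\Omega_i}$, the subfield $A_{\Omega_{i,p}}$ consists of those $a\in K$
for which $a\otimes1-1\otimes a$ vanishes in the corresponding factors of
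$K\otimes K$. We find it by linear algebra.

For each prime $p\leq n$, choose distinct monic integer polynomials defining
the fields $A_{\Omega_{i,p}}$, and let $f_p$ be their product. Its Galois group
is $G_p$, acting on $\bigsqcup_i\Omega_{i,p}$. It suffices to find this action
together with a labelling of the roots modulo one good prime, since that
labelling matches the orbits with the factors of $f_p$. We then return
$\prod_pG_p$ acting on $\bigsqcup_i\prod_p\Omega_{i,p}$. If $p>\deg f_p$, then
$G_p$ is trivial. So we may assume that we are in the setting of
\S\ref{Sec:Auxiliary}.

\emph{Algorithm.}
Let $\cP_c$ consist of the smallest good prime. For $j=c,\ldots,1$, run the
first stage of \textbf{Theorem~\ref{Thm:Invariants}} on $\cP_j$, and put
$\cP_{j-1}=\cP_j^+$. Use \textbf{Lemma~\ref{Lem:Start}} to find an
$H_0$-structure $\cS_0$ at $\cP_0$. If $H_0$ has class greater than $c$, then
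so has $G$, and we report this. Otherwise, for $j=1,\ldots,c$, use
\textbf{Lemma~\ref{Lem:Refine}} to pass from $\cS_{j-1}$ at $\cP_{j-1}$ to an
$H_j$-structure $\cS_j$ at $\cP_j$. Return $H_c$ and the labelling at the prime
of $\cP_c$.

\emph{Correctness.}
Take $\varphi\in\cS_c$. It lies in every $\cS_j$, so
$H_j=G_\varphi[H_{j-1},H_{j-1}]$ for $1\leq j\leq c$. Let
$H_0=N_1\geq N_2\geq\cdots$ be the lower central series of $H_0$. If
$H_{j-1}\leq G_\varphi N_j$, then $[H_{j-1},H_{j-1}]\leq G_\varphi N_{j+1}$,
because $N_j$ is central modulo $N_{j+1}$. By induction,
$G_\varphi\leq H_j\leq G_\varphi N_{j+1}$ for all $j$. As $N_{c+1}=1$, we
conclude that $H_c=G_\varphi$.

\emph{Complexity.}
The size of $\cP_{j-1}$ is polynomial in the sizes of $f$ and $\cP_j$. There
are only $c$ such steps, so every $\cP_j$ has size polynomial in that of $f$,
and so does the input of every call.
\end{proof}

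\begin{corollary}
Assume GRH, and fix $c$. Let $f_1,f_2\in\Q[x]$ have Galois groups that are
nilpotent of class at most $c$, and let $L_1,L_2$ be their splitting fields. In
quantum polynomial time one can compute the degrees of $L_1$, $L_2$, $L_1L_2$
and $L_1\cap L_2$. In particular, one can decide whether $L_1\subseteq L_2$,
and whether $L_1$ and $L_2$ are linearly disjoint.
\end{corollary}

\begin{proof}
The Galois group of $f_1f_2$ embeds in the product of the two given groups, so
it also has class at most $c$. Apply Theorem~\ref{Thm:Main} to $f_1$, $f_2$ and
$f_1f_2$, compute the orders of the resulting permutation groups, and use
$[L_1L_2:\Q]\,[L_1\cap L_2:\Q]=[L_1:\Q]\,[L_2:\Q]$.
\end{proof}

\begin{thebibliography}{EHKS14}

\bibitem[Adl91]{Adl91}
L.~M. Adleman.
\newblock Factoring numbers using singular integers.
\newblock In {\em Proc. 23rd STOC}, pages 64--71, 1991.

\bibitem[AK03]{AK03}
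V.~Arvind and P.~P. Kurur.
\newblock Upper bounds on the complexity of some Galois theory problems.
\newblock In {\em Proc. ISAAC 2003}, LNCS 2906, pages 716--725, 2003.

\bibitem[AK06]{AK06}
V.~Arvind and P.~P. Kurur.
\newblock A polynomial time nilpotence test for Galois groups and related results.
\newblock In {\em Proc. MFCS 2006}. arXiv:cs/0605050.

\bibitem[Bac90]{Bac90}
E.~Bach.
\newblock Explicit bounds for primality testing and related problems.
\newblock {\em Math. Comp.}, 55:355--380, 1990.

\bibitem[BS16]{BS16}
J.-F. Biasse and F.~Song.
\newblock Efficient quantum algorithms for computing class groups and solving
the principal ideal problem in arbitrary degree number fields.
\newblock In {\em Proc. 27th SODA}, pages 893--902, 2016.

\bibitem[Cou93]{Cou93}
J.-M. Couveignes.
\newblock Computing a square root for the number field sieve.
\newblock In {\em The development of the number field sieve}, Lecture Notes in
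Math. 1554, pages 95--102. Springer, 1993.

\bibitem[EHKS14]{EHKS14}
K.~Eisentr\"ager, S.~Hallgren, A.~Kitaev, and F.~Song.
\newblock A quantum algorithm for computing the unit group of an arbitrary
degree number field.
\newblock In {\em Proc. 46th STOC}, pages 293--302, 2014.

\bibitem[FK14]{FK14}
C.~Fieker and J.~Kl\"uners.
\newblock Computation of Galois groups of rational polynomials.
\newblock {\em LMS J. Comput. Math.}, 17:141--158, 2014.

\bibitem[Ge93]{Ge93}
G.~Ge.
\newblock {\em Algorithms related to multiplicative representations of
algebraic numbers}.
\newblock PhD thesis, University of California, Berkeley, 1993.

\bibitem[Lan85]{Lan85}
S.~Landau.
\newblock Factoring polynomials over algebraic number fields.
\newblock {\em SIAM J. Comput.}, 14:184--195, 1985.

\bibitem[Len92]{Len92}
H.~W. Lenstra, Jr.
\newblock Algorithms in algebraic number theory.
\newblock {\em Bull. Amer. Math. Soc.}, 26:211--244, 1992.

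\bibitem[LM85]{LM85}
S.~Landau and G.~L. Miller.
\newblock Solvability by radicals is in polynomial time.
\newblock {\em J. Comput. System Sci.}, 30:179--208, 1985.

\bibitem[LO77]{LO77}
J.~C. Lagarias and A.~M. Odlyzko.
\newblock Effective versions of the Chebotarev density theorem.
\newblock In {\em Algebraic number fields}, pages 409--464. Academic Press, 1977.

\bibitem[Luk82]{Luk82}
E.~M. Luks.
\newblock Isomorphism of graphs of bounded valence can be tested in polynomial time.
\newblock {\em J. Comput. System Sci.}, 25:42--65, 1982.

\bibitem[MMO17]{MMO17}
J.~Macdonald, A.~Miasnikov, and D.~Ovchinnikov.
\newblock Low-complexity computations for nilpotent subgroup problems.
\newblock arXiv preprint, 2017.

\bibitem[Nak60]{Nak60}
M.~Nakaoka.
\newblock Decomposition theorem for homology groups of symmetric groups.
\newblock {\em Ann. of Math.}, 71:16--42, 1960.

\bibitem[NSW08]{NSW08}
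J.~Neukirch, A.~Schmidt, and K.~Wingberg.
\newblock {\em Cohomology of number fields}.
\newblock Springer, second edition, 2008.

\bibitem[Ser81]{Ser81}
J.-P. Serre.
\newblock Quelques applications du th\'eor\`eme de densit\'e de Chebotarev.
\newblock {\em Publ. Math. IH\'ES}, 54:123--201, 1981.

\bibitem[Sho97]{Sho97}
P.~W. Shor.
\newblock Polynomial-time algorithms for prime factorization and discrete
logarithms on a quantum computer.
\newblock {\em SIAM J. Comput.}, 26:1484--1509, 1997.

\bibitem[Sta73]{Sta73}
R.~P. Stauduhar.
\newblock The determination of Galois groups.
\newblock {\em Math. Comp.}, 27:981--996, 1973.

\bibitem[Vos98]{Vos98}
V.~E. Voskresenski\u{\i}.
\newblock {\em Algebraic groups and their birational invariants}.
\newblock Amer. Math. Soc., 1998.

\bibitem[Wie69]{Wie69}
H.~Wielandt.
\newblock {\em Permutation groups through invariant relations and invariant functions}.
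\newblock Lecture notes, Ohio State University, 1969.

\end{thebibliography}

\end{document}
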